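# Evolutionary Dynamics Models in Contractive Games: A Dichotomy Between δ-Passivity and Mirror Descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article determines which strategy revision rules can be relied upon in contractive population games. Two classes are known to work: the δ-passive rules, such as the Smith, Brown–von Neumann–Nash and logit dynamics, and the mirror descent rules, such as the replicator dynamics. We prove that there is no third class and that the two cannot be mixed. Specifically, consider a family of Lipschitz rules satisfying a positive correlation condition. It excludes cycles in all strongly contractive games, for any number of populations and any revision rates, if and only if all its members are δ-passive or all are of mirror descent type. The same alternative governs global convergence to Nash equilibrium. It follows that, with three or more strategies, the replicator is the only imitative rule that always converges, and that integrability is necessary for excess payoff rules. We also find the exact threshold for hybrids of the replicator and Smith protocols.

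## I. Introduction

This article establishes a converse to the stability theory of population games. That theory selects a class of revision protocols and proves that they lead to equilibrium in every contractive game. We start from the conclusion and identify the protocols for which it holds. We use the evolutionary dynamics model (EDM) of Park, Martins and Shamma [1], in the multi-population setting of [2], [3].

### A. Contractive games, protocols and passivity

Hofbauer and Sandholm [2] proved convergence in contractive games for several protocol classes, including the integrable excess payoff and impartial pairwise comparison protocols. They also gave a non-integrable protocol that cycles. Fox and Shamma [4] traced the convergence results to a single property, δ-passivity. This property underlies the theory of dynamic payoffs in [1], [5] and the study of hybrid protocols in [6].

The replicator dynamics is not δ-passive [7], yet it converges in strictly contractive games. It belongs to a second class, comprising the Hessian game dynamics [8] and related mirror descent dynamics [9]. These are analyzed through Bregman divergences or equilibrium-independent passivity [10]. Many known models are sorted into the two classes in [11].

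Martins, Certório and Hankins [12] single out the division between these classes as an important gap. Their method, developed further in [13], treats imitative rules, δ-passive rules and their hybrids together. Among memoryless payoff mechanisms, however, it applies only to potential games. It remained unknown whether some broader principle unites the two classes in contractive games, or whether other classes exist.

### B. Outline of main results

1. Theorem 1 answers both questions negatively. Unless a family of EDMs lies entirely in one of the two classes, its members cycle in some memoryless, strongly contractive game.
2. Theorem 2 gives the corresponding necessary and sufficient conditions for global convergence to Nash equilibrium.
3. Corollaries 1 and 2 show that, with at least three strategies, the replicator is the only imitative EDM that always converges, and that the integrability hypothesis of [2] is necessary. Moreover, replicator populations and Smith populations playing together can have an attracting cycle.
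4. Corollary 3 shows that the hybrid protocol $(az_j+b)[r_j-r_i]_+$, with $a,b>0$, always converges if and only if $b\ge a$. For small $b/a$, convergence fails even with one population.

*Outline of our technical approach.* A contractive game constrains state and payoff increments over every time lag. We show that a cycle can be built unless some weighted average over lags is nonnegative for all the rules involved. Freedom to choose the revision rates reduces the possible weights to a one-parameter scale. Its endpoints are δ-passivity and equilibrium-independent passivity. A time reversal argument then eliminates the intermediate points and identifies the second endpoint with mirror descent.

Weighted lags come from the theory of O'Shea–Zames–Falb multipliers [16]. For linear discrete-time plants, Seiler and Carrasco [17] construct periodic counterexamples from duality. Kharitenko and Scherer [18] show that the multiplier test is exact when the plant is replicated. Our use of replicas, duality and interpolation follows those precedents.

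### C. Structure of the article

Section II formulates the problem and compares it with earlier converse results. Section III introduces the scale of passivity notions. Section IV contains the main theorems, and Section V applies them. The longer proofs are in the Appendix.

## II. Preliminary Concepts and Problem Formulation

A population with $n\ge2$ strategies has state space $\mathbb X=\{z\in\mathbb R^n_+:\sum_i z_i=1\}$, with relative interior $\mathbb X^\circ$ and tangent space $\mathbb{TX}$. Our rules depend only on payoff differences, so we identify a payoff vector with its orthogonal projection on $\mathbb{TX}$. Gradients and Hessians on $\mathbb X$ are taken within $\mathbb{TX}$, and $|\cdot|$ is the Euclidean norm.

### A. Evolutionary Dynamics Model (EDM)

**Definition 1 (EDM).** An EDM is a locally Lipschitz map $\mathcal V:\mathbb X\times\mathbb{TX}\to\mathbb{TX}$ such that $\mathcal V_i(z,r)\ge0$ whenever $z_i=0$. A *trajectory* is a pair $(x,p)$, with $p$ locally Lipschitz and $x(t)\in\mathbb X^\circ$, that satisfies
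$$\dot x=\mathcal V(x,p).\tag{1}$$

For bounded payoffs we have $\mathcal V_i\ge-Cz_i$, so $\mathbb X^\circ$ is forward invariant. A protocol with switching rates $\mathcal T_{ij}$ induces $\mathcal V_i=\sum_j(z_j\mathcal T_{ji}-z_i\mathcal T_{ij})$. We impose the following on every EDM.

**Assumption 1 (Neutral Payoff).** There is a locally Lipschitz map $\pi:\mathbb X^\circ\to\mathbb{TX}$ such that
$$(r-\pi(z))\cdot\mathcal V(z,r)>0,\qquad z\in\mathbb X^\circ,\ r\ne\pi(z).\tag{2}$$

Continuity then gives $\mathcal V(z,\pi(z))=0$. We call $\mathcal V$ *unperturbed* if $\pi=0$. In that case (2) is positive correlation at interior states. It holds for imitative, excess payoff and pairwise comparison protocols, and for their positive combinations [3]. A perturbed best response EDM with perturbation $\mathcal Q$ satisfies (2) with $\pi=\nabla\mathcal Q$. Thus all the EDM classes of [1] are included.

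**Definition 2 (Additional Properties).** An EDM is

- *Nash stationary* if $\mathcal V(z,r)=0$ exactly when $z$ maximizes $\bar z\cdot r$ over $\bar z\in\mathbb X$;
- *homogeneous* if $\mathcal V(z,\lambda r)=\lambda\mathcal V(z,r)$ for $\lambda>0$;
- *responsive* if, on each compact subset of $\mathbb X^\circ\times\mathbb{TX}$, there is $\kappa>0$ with $(r-r')\cdot(\mathcal V(z,r)-\mathcal V(z,r'))\ge\kappa|r-r'|^2$.

The replicator protocol $z_j[r_j-r_i]_+$ and the Smith protocol $[r_j-r_i]_+$ induce homogeneous, responsive EDMs.

### B. The Closed Loop Model

Let $\mathfrak V$ be a nonempty family of EDMs, possibly with different numbers of strategies. A single EDM is regarded as a family with one member.

**Definition 3 (Closed Loop Model).** A closed loop over $\mathfrak V$ is a system
$$\dot x^k=\lambda_k\mathcal V^k\big(x^k,\mathcal F^k(x)\big),\qquad k=1,\dots,N.\tag{3}$$
Here $N\ge1$, $\mathcal V^k\in\mathfrak V$ with repetitions allowed, and $\lambda_k>0$ are revision rates. The game $\mathcal F$ is $C^1$ on the product of the simplices and is *strongly contractive*: for some $\mu>0$,
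$$(z-z')\cdot(\mathcal F(z)-\mathcal F(z'))\le-\mu|z-z'|^2.$$
A *cycle* is a nonconstant periodic interior solution of (3).

A strongly contractive game has exactly one Nash equilibrium.

### C. Two EDM Classes

**Definition 4 (δ-Passive EDM).** An EDM is δ-passive if there is a locally Lipschitz storage function $\mathcal S:\mathbb X^\circ\times\mathbb{TX}\to\mathbb R_+$ such that every trajectory satisfies
$$\mathcal S(x(t_1),p(t_1))-\mathcal S(x(t_0),p(t_0))\le\int_{t_0}^{t_1}\dot x\cdot\dot p\,dt,\qquad t_0\le t_1.\tag{4}$$

The storage functions in [1] are $C^1$. As in [6], we require only local Lipschitz continuity, which is the regularity of $\mathcal V$ itself.

**Definition 5 (Mirror EDM).** An EDM is a mirror EDM if $\pi$ is monotone, meaning $(z-z')\cdot(\pi(z)-\pi(z'))\ge0$, and there is $\psi\in C^2(\mathbb X^\circ)$ with positive definite Hessian such that
$$\mathcal V(z,r)=\nabla^2\psi(z)^{-1}(r-\pi(z)),\qquad z\in\mathbb X^\circ.$$

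For a mirror EDM, (1) reads $\frac d{dt}\nabla\psi(x)=p-\pi(x)$. The unperturbed ones are Hessian game dynamics [8], and $\psi=\sum_i z_i\ln z_i$ gives the replicator.

### D. Problem Statement and Comparison with [7], [14] and [15]

We call $\mathfrak V$ *cycle-free* if no closed loop over $\mathfrak V$ has a cycle. We call it *universally convergent* if, in every closed loop over $\mathfrak V$, every interior solution converges to the Nash equilibrium.

**Problem 1 (Main Problem).** Determine the cycle-free families and the universally convergent families.

Three earlier converse results are close to this problem.

- Mabrok and Shamma [14] destabilize a rule whose linearization is not passive, using a game with internal dynamics.
- Park, Shamma and Martins [7] relate δ-passivity to the existence of energy functions of a prescribed form under certain payoff dynamics.
- Abdelraouf, Gupta and Shamma [15] show that a linear filter added to the replicator must be passive if local stability is to hold in all static contractive games.

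We consider general nonlinear rules and static games, and prescribe no form of stability certificate. Linearization cannot decide Problem 1. For example, multiplying the replicator by a nonconstant positive function of its own population's state leaves every interior equilibrium of (3) locally stable. Corollary 1 shows that, for $n\ge3$, it always permits cycles.

## III. Passivity of Order $s$ and Main Supporting Lemma

### A. Pulses and Lag Profiles

**Definition 6 (Pulse and Lag Profile).** A *pulse at* $z\in\mathbb X^\circ$ is a trajectory on $\mathbb R$ that equals $(z,\pi(z))$ outside a bounded interval. Its *lag profile* is
$$\gamma_{x,p}(\tau)=\int_{\mathbb R}\big(x(t+\tau)-x(t)\big)\cdot\big(p(t+\tau)-p(t)\big)\,dt,\qquad\tau>0.$$

Put $w(\tau)=\tau^2/(1+\tau^2)$. Let $\mathbb B$ be the Banach space of functions $\gamma$ for which $\gamma/w$ extends continuously to $[0,\infty]$, with norm $\sup|\gamma|/w$.

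The profile makes sense for any $C^1$ map $x$ and Lipschitz map $p$ that each equal one constant outside a common interval of length $\ell$. It is constant for $\tau\ge\ell$ and is bounded by $\tau^2\|\dot x\|_\infty\|\dot p\|_1$. Also, $\gamma_{x,p}(\tau)/\tau^2\to\int\dot x\cdot\dot p$ as $\tau\to0$. Hence the profile lies in $\mathbb B$, depends bilinearly on $(x,p)$, and satisfies
$$\|\gamma_{x,p}\|_{\mathbb B}\le(1+\ell^2)\|\dot x\|_\infty\|\dot p\|_1.\tag{5}$$

Define continuous linear functionals on $\mathbb B$ by
$$E_0(\gamma)=\lim_{\tau\to\infty}\gamma(\tau),\qquad E_s(\gamma)=2s\int_0^\infty\frac{\gamma(\tau)}{\tau^{1+2s}}\,d\tau\quad(0<s<1),\qquad E_1(\gamma)=\lim_{\tau\to0}\frac{\gamma(\tau)}{\tau^2}.$$
They satisfy $E_s(\gamma(\lambda\,\cdot))=\lambda^{2s}E_s(\gamma)$. We write $E_s(x,p)$ for $E_s(\gamma_{x,p})$. For a pulse at $z$,
$$E_0(x,p)=2\int(x-z)\cdot(p-\pi(z))\,dt,\qquad E_1(x,p)=\int\dot x\cdot\dot p\,dt.\tag{6}$$
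These are the supplies of equilibrium-independent passivity and of δ-passivity.

**Definition 7 (Passivity of Order $s$).** For $s\in[0,1]$, an EDM is *cyclo-passive of order $s$* if $E_s(x,p)\ge0$ for all its pulses.

The prefix follows [19] and indicates that only closed excursions are tested.

### B. Main Supporting Lemma

**Lemma 1 (Main Supporting Lemma).** *Suppose there is no $s\in[0,1]$ for which all members of $\mathfrak V$ are cyclo-passive of order $s$. Then some closed loop over $\mathfrak V$ has a cycle. If all members are responsive, the cycle can be taken orbitally exponentially stable. If all are homogeneous, every rate $\lambda_k$ can be taken equal to one.*

The proof is in Appendix A. The next two propositions, proved in Appendix B, identify the EDMs of each order.

**Proposition 1 (Order One).** *An EDM is cyclo-passive of order $1$ if and only if it is δ-passive. In that case*
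$$\mathcal S(z,r)=\int_0^1(r-\pi(z))\cdot\mathcal V\big(z,\pi(z)+\sigma(r-\pi(z))\big)\,d\sigma\tag{7}$$
*is a storage function, and $\nabla_r\mathcal S=\mathcal V$.*

**Proposition 2 (Orders Below One).** *If an EDM is cyclo-passive of order $s<1$, then $s=0$ and it is a mirror EDM.*

## IV. The Dichotomy and Convergence to Nash Equilibrium

### A. Cycle-Free Families

**Theorem 1 (Dichotomy).** *A family $\mathfrak V$ is cycle-free if and only if all its members are δ-passive or all its members are mirror EDMs.*

*When neither alternative holds, the cycle can be taken orbitally exponentially stable if all members are responsive. The rates can all be taken equal to one if all members are homogeneous.*

*Proof.* If neither alternative holds, Propositions 1 and 2 show that the members have no common order, and Lemma 1 applies.

Suppose all members are δ-passive, and put $\mathcal L(z)=\sum_k\lambda_k\mathcal S^k(z^k,\mathcal F^k(z))$. Rescaling time in (4) and summing gives, along interior solutions of (3),
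$$\mathcal L(x(t))+\mu\int_0^t|\dot x|^2\le\mathcal L(x(0)).\tag{8}$$
This excludes cycles.

Suppose all members are mirror EDMs. Put $\psi(z)=\sum_k\psi^k(z^k)/\lambda_k$ and $\pi=(\pi^k)_k$, and define
$$D(y,z)=\psi(y)-\psi(z)-\nabla\psi(z)\cdot(y-z)\ge0.$$
For interior $y$,
$$\tfrac d{dt}\nabla\psi(x)=(\mathcal F-\pi)(x),\qquad\tfrac d{dt}D(y,x)=(x-y)\cdot(\mathcal F-\pi)(x).\tag{9}$$
The last expression is at most $(x-y)\cdot(\mathcal F-\pi)(y)-\mu|x-y|^2$. If $x$ is periodic, let $y$ be its mean and integrate over a period. This gives $x\equiv y$. ∎

The two sufficiency arguments are the usual ones [2], [4], [8]. The new assertion is necessity.

### B. Universally Convergent Families

The standard convergence proof for Hessian dynamics uses the divergence $D$ from the equilibrium [8], or a finite regret bound [11]. Neither is available when $\psi$ is infinite at a boundary equilibrium, as happens for the logarithmic barrier. An exact characterization must cover that case. We prove the following in Appendix C, with no boundary condition on $\psi$.

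**Proposition 3.** *Every family of unperturbed mirror EDMs is universally convergent.*

**Theorem 2.** *Let $\mathfrak V$ be a family of unperturbed EDMs.*

- ***(Case I)*** *If every member is Nash stationary, then $\mathfrak V$ is universally convergent if and only if every member is δ-passive.*
- ***(Case II)*** *If some member is not δ-passive, then $\mathfrak V$ is universally convergent if and only if every member is a mirror EDM.*

*Proof.* Universal convergence excludes cycles, so Case II follows from Theorem 1 and Proposition 3.

An unperturbed mirror EDM is linear in $r$ at every $z\in\mathbb X$, by continuity. At the vertex $e_1$, the linear forms $\mathcal V_i(e_1,\cdot)$ with $i\ne1$ are nonnegative, so $\mathcal V(e_1,\cdot)=0$. Such an EDM is therefore not Nash stationary, and Theorem 1 gives necessity in Case I.

For sufficiency, (8) shows that $\dot x$ is square integrable. It is also Lipschitz, so it tends to zero. Every limit point of $x$ is then a rest point, and hence is the Nash equilibrium. ∎

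**Remark 1 (Scope).** The number of populations must be allowed to vary: one population with two strategies never cycles. Our proof gives no bound on that number, and the games it produces are generally nonlinear. Discontinuous rules and rules with internal states are not covered. The only unperturbed families outside Theorem 2 are δ-passive families with a member that fails Nash stationarity on the boundary. For them, (8) still gives $\dot x\to0$.

## V. Application to Imitative, Excess Payoff and Hybrid Protocols

### A. Imitative EDM

Following [3], call an EDM *imitative* if $\mathcal V_i=0$ whenever $z_i=0$ and, on $\mathbb X^\circ$, the growth rates $R_i=\mathcal V_i/z_i$ satisfy $R_i\ge R_j\iff r_i\ge r_j$.

**Corollary 1.** *No imitative EDM is δ-passive. For $n\ge3$, an imitative EDM is universally convergent if it is a constant multiple of the replicator, and otherwise it admits a cycle.*

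*Proof.* Hold the payoff at $e_1$. The open segment from the barycenter of the opposite face to the vertex $e_1$ is a single orbit, along which $z_1$ increases. The function (7) is positive at its midpoint and tends to zero as $z_1\to0$. It therefore violates (4), and Proposition 1 gives the first claim.

By Theorem 1, a cycle-free imitative EDM is a mirror EDM. Then $R_i-R_j$ is linear in $r$ and has the sign of $r_i-r_j$, so it equals $c_{ij}(z)(r_i-r_j)$ with $c_{ij}>0$. Summing over triples of indices shows that all the $c_{ij}$ equal one function $c$. Thus $\nabla^2\psi=\nabla^2\psi_0/c$, where $\psi_0=\sum_i z_i\ln z_i$.

The map $\nabla\psi\circ(\nabla\psi_0)^{-1}$ is $C^1$ on $\mathbb{TX}$, and its Jacobian is $1/c$ times the identity. In orthonormal coordinates, its $k$th component depends only on the $k$th coordinate. The same is then true of $1/c$, for every $k$. As there are at least two coordinates, $c$ is constant. Proposition 3 gives the converse. ∎

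**Example 1 (Heterogeneous Populations).** The replicator and Smith EDMs are each universally convergent. The first is not δ-passive, and the second is not a mirror EDM. By Theorem 1, some strongly contractive game played by populations of these two kinds, all at unit rate, has an exponentially stable cycle.

### B. Excess Payoff Target (EPT) EDM

An EPT protocol is $\mathcal T_{ij}=\varrho_j(\hat r)$, where $\hat r=r-(z\cdot r)\mathbf 1$. The map $\varrho$ is nonnegative and Lipschitz, and $u\cdot\varrho(u)>0$ whenever $u$ has a positive entry. The induced EDM is unperturbed and Nash stationary [1], [3].

Let $\mathbb O\subset\mathbb R^n$ be the open set of vectors with entries of both signs. These are exactly the nonzero excess payoff vectors at interior states.

**Corollary 2.** *If $n\ge3$ and an EPT EDM is cycle-free, then $\varrho$ is the gradient of a $C^1$ function on $\mathbb O$.*

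*Proof.* The EDM is Nash stationary, so it is not a mirror EDM and must be δ-passive. Since $v\cdot\mathcal V(z,r)=\hat v\cdot\varrho(\hat r)$, formula (7) gives $\mathcal S(z,r)=\mathcal I(\hat r)$, where $\mathcal I(u)=\int_0^1u\cdot\varrho(\sigma u)\,d\sigma$.

The identity $\nabla_r\mathcal S=\mathcal V$ says that $\partial_v\mathcal I(u)=v\cdot\varrho(u)$ whenever $u,v\in z^\perp$ for some $z\in\mathbb X^\circ$. For $u\in\mathbb O$ and $n\ge3$, two distinct interior states are orthogonal to $u$, and their orthogonal complements span $\mathbb R^n$. Hence $\nabla\mathcal I=\varrho$ at each point of $\mathbb O$ where the locally Lipschitz function $\mathcal I$ is differentiable. Since $\varrho$ is continuous, this holds throughout $\mathbb O$. ∎

### C. Hybrids of the Replicator and Smith Protocols

Consider the protocol
$$\mathcal T_{ij}=(az_j+b)[r_j-r_i]_+,\qquad a,b>0.\tag{10}$$
With $a=1$ and $b=0.01$, it appears in [12], [13] as an approximation of the replicator. It is also noted in [12] that no rule with imitative behavior had been shown to be δ-passive.

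**Corollary 3.** *For every $n\ge2$, the following hold for the EDM induced by (10).*

- *If $b\ge a$, it is δ-passive and universally convergent.*
- *If $b<a$, some closed loop with unit rates has an exponentially stable cycle.*

*Moreover, there is an $n$ with the following property. For all sufficiently small $b/a$, there is a strongly contractive game with one population and $n$ strategies in which the solutions from a nonempty open set of initial states do not converge.*

The proof is in Appendix D.

## Appendix

We begin with three auxiliary lemmas. We use the following standard consequence of Brouwer's theorem.

**(B)** If $\Phi$ is a continuous vector field on the ball $|v|\le\varepsilon$, and $v\cdot\Phi(v)\ge c|v|$ on its boundary with $c\ge0$, then $\Phi$ takes every value of norm at most $c$.

Fix a smooth function $\phi:\mathbb R\to[0,1]$, supported in $(0,1)$ and not identically zero.

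**Lemma 2 (Steering).** *Let $z\in\mathbb X^\circ$, and let $W:\mathbb X^\circ\times\mathbb{TX}\to\mathbb{TX}$ be locally Lipschitz with $u\cdot W(z,u)>0$ for $u\ne0$. For each $\varepsilon\in(0,1]$ there are $c,h_0\in(0,\varepsilon]$ with the following property. If $0<h\le h_0$ and $|x(0)-z|\le ch$, then for some $|v|\le\varepsilon$ the solution of $\dot x=W(x,\phi(t/h)v)$ satisfies $x(h)=z$. Along it, $|\dot x|\le C\varepsilon$ with $C$ independent of $\varepsilon$.*

*Proof.* Put $\Phi(v)=\int_0^1W(z,\phi(t)v)\,dt$. Choose $c\in(0,\varepsilon]$ with $v\cdot\Phi(v)\ge3c|v|$ for $|v|=\varepsilon$. Uniformly in $v$, we have $x(t)-z=O(h)$ on $[0,h]$, and so
$$x(h)-z=x(0)-z+h\Phi(v)+O(h^2).$$
For small $h$, it follows that $v\cdot(x(h)-z)\ge0$ on the sphere, and (B) supplies $v$. Finally, $W(z,0)=0$ gives $|\dot x|=O(h+\varepsilon)$. ∎

**Lemma 3 (Dilation-Invariant Cones).** *Let $\mathcal C\subset\mathbb B$ be a convex cone that is invariant under $\gamma\mapsto\gamma(\lambda\,\cdot)$ for all $\lambda>0$. Then either some $\gamma\in\mathcal C$ satisfies $\gamma\le-w$, or some $E_s$ with $s\in[0,1]$ is nonnegative on $\mathcal C$.*

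*Proof.* Suppose the first alternative fails. Then $\mathcal C$ is disjoint from the open convex cone $\{\gamma:\sup\gamma/w<0\}$. By the Hahn–Banach theorem, there is a positive functional $\Lambda$ with $\Lambda(w)=1$ that is nonnegative on $\mathcal C$. The set $\mathcal M$ of all such functionals is convex and weak-\* compact.

We use a fixed point argument of Krein–Rutman type. The maps $(D_u\gamma)(\tau)=\gamma(e^u\tau)$ form a strongly continuous group of positive operators on $\mathbb B$, and $D_1w\ge w$. Thus $\Lambda\mapsto\Lambda D_1/\Lambda(D_1w)$ is a weak-\* continuous self-map of $\mathcal M$. The Schauder–Tychonoff theorem gives $\Lambda\in\mathcal M$ and $\beta\in\mathbb R$ with $\Lambda D_1=e^\beta\Lambda$. Set
$$\bar\Lambda=\int_0^1e^{-\beta u}\Lambda D_u\,du.$$
This functional is positive, nonzero and nonnegative on $\mathcal C$. The integrand has period one in $u$, so $\bar\Lambda D_u=e^{\beta u}\bar\Lambda$ for all $u$.

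By the Riesz representation theorem on $[0,\infty]$, there is a unique decomposition
$$\bar\Lambda(\gamma)=c_0E_0(\gamma)+c_1E_1(\gamma)+\int_{(0,\infty)}\gamma\,d\nu,$$
with $c_0,c_1,\nu\ge0$ and $\int w\,d\nu<\infty$. Dilations preserve the form of each term, so each satisfies the same eigenvalue equation. Hence $c_0=0$ unless $\beta=0$, and $c_1=0$ unless $\beta=2$.

Also, $\tau^\beta d\nu$ is dilation invariant, so $d\nu=c\,\tau^{-1-\beta}d\tau$. Integrability of $w$ forces $c=0$ unless $0<\beta<2$. Therefore $\beta\in[0,2]$, and $\bar\Lambda$ is a positive multiple of $E_{\beta/2}$. ∎

**Lemma 4 (Interpolation).** *Let $X,P:\mathbb R\to\mathbb R^d$ be $C^1$ and $T$-periodic, with*
$$(X(t+\tau)-X(t))\cdot(P(t+\tau)-P(t))\le-\tau^2,\qquad t\in\mathbb R,\ 0\le\tau\le T/2.\tag{11}$$
*For every sufficiently large $K$, there is a strongly contractive $C^1$ map $\mathcal F:\mathbb R^d\to\mathbb R^d$ such that $\mathcal F(X(t))=P(t)$ and $D\mathcal F(X(t))\zeta=-K\zeta$ for all $\zeta\perp\dot X(t)$.*

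*Proof.* We use two classical theorems [21].

- *Whitney:* continuous values and derivatives prescribed on a compact set extend to a $C^1$ map if their first order Taylor remainders are uniformly $o(|z-z'|)$.
- *Kirszbraun:* a Lipschitz map from a subset of $\mathbb R^d$ to $\mathbb R^d$ extends with the same constant. Its use for monotone maps is due to Minty [20].

Since $X$ and $P$ are Lipschitz, (11) shows that $X$ is a bi-Lipschitz embedding of $\mathbb R/T\mathbb Z$, with image $\Gamma$. It also shows that $X(t)\mapsto P(t)$ is strongly contractive on $\Gamma$, and that $\dot X\cdot\dot P\le-1$.

Let $\Pi(t)$ be the orthogonal projection on $\dot X(t)^\perp$, and put
$$A=\dot P\dot X^T/|\dot X|^2-K\Pi.$$
For $v=\sigma\dot X+\zeta$ with $\zeta\perp\dot X$, we have $v\cdot Av\le-\sigma^2+|\sigma||\zeta||\dot P|-K|\zeta|^2$. This form is uniformly negative definite for large $K$. Because $A\dot X=\dot P$, Whitney's theorem gives a $C^1$ map $\mathcal F_0$ with values $P$ and derivatives $A$ on $\Gamma$.

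Choose $\delta>0$ so that $D\mathcal F_0$ is uniformly negative definite within distance $2\delta$ of $\Gamma$. Then $\mathcal F_0$ is strongly contractive on a sufficiently small compact neighborhood $U$ of $\Gamma$. For pairs at distance at most $\delta$, this follows by integration along the segment joining them. For the other pairs, it follows by uniform continuity from the inequality on $\Gamma$.

Since $\mathcal F_0$ is also Lipschitz on $U$, the map $I+\alpha\mathcal F_0$ has Lipschitz constant $q<1$ there for small $\alpha>0$. Extend it to a $q$-Lipschitz map $\Phi$ on $\mathbb R^d$, and let $\Phi_\varepsilon$ be a mollification of $\Phi$. Take a smooth cutoff $0\le\chi\le1$, supported in the interior of $U$ and equal to one near $\Gamma$. Then $\tilde\Phi=\chi\Phi+(1-\chi)\Phi_\varepsilon$ is $C^1$, and for small $\varepsilon$,
$$\|D\tilde\Phi\|_\infty\le q+\|\nabla\chi\|_\infty\|\Phi-\Phi_\varepsilon\|_\infty<1.$$
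The map $\mathcal F=(\tilde\Phi-I)/\alpha$ has the required properties. ∎

### A. Proof of Lemma 1

*Step 1: a negative sum of profiles.* Let $\mathcal C$ be the convex cone generated by the profiles of pulses of $\lambda\mathcal V$, for $\mathcal V\in\mathfrak V$ and $\lambda>0$. If $(x,p)$ is a pulse of an EDM $\mathcal V$, then $(x(\lambda\,\cdot),p(\lambda\,\cdot))$ is a pulse of $\lambda\mathcal V$, with profile $\gamma_{x,p}(\lambda\,\cdot)/\lambda$. Hence $\mathcal C$ is dilation invariant. If $\mathcal V$ is homogeneous, then $(x(\lambda\,\cdot),\lambda p(\lambda\,\cdot))$ is a pulse of $\mathcal V$ itself, so unit rates generate the same cone.

By hypothesis, no $E_s$ is nonnegative on $\mathcal C$. Lemma 3 gives a finite positive combination of profiles that is at most $-w$.

We may take the pulses to be $C^1$. Given a pulse at $z$ that is constant outside $[0,\ell]$, mollify its payoff and solve (1) from $x(-1)=z$. As the mollification becomes finer, the payoff converges uniformly, its derivative converges in $L^1$, and the state converges in $C^1[-1,\ell+1]$. Lemma 2, with $W(y,u)=\mathcal V(y,\pi(z)+u)$, then returns the state exactly to $z$. By (5), the resulting profile is arbitrarily close to the original one.

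The condition $\sup\gamma/w<0$ is open, so we may also take the coefficients rational. Multiplying by a suitable integer and repeating pulses gives $C^1$ pulses $(x_j,p_j)$, $1\le j\le J$, all constant outside some interval $[0,\ell]$, with
$$\sum_{j=1}^J\gamma_{x_j,p_j}\le-w.$$

*Step 2: averaging over phases.* Put $T=2\ell$ and extend each pulse periodically from $[0,T]$. The extension solves the same equation and agrees with the pulse on $[-\ell,2\ell]$. For these extensions, define
$$k(t,\tau)=\tau^{-2}\sum_j\big(x_j(t+\tau)-x_j(t)\big)\cdot\big(p_j(t+\tau)-p_j(t)\big).$$
This function is periodic in $t$ and extends continuously to $\tau=0$. For $0<\tau\le\ell$,
$$\int_{-\ell}^{\ell}k(t,\tau)\,dt=\tau^{-2}\sum_j\gamma_{x_j,p_j}(\tau)\le-\frac1{1+\ell^2}.$$
Riemann sums of $k$ converge uniformly. Hence, for large $M$,
$$\sum_{i=0}^{M-1}k(t+iT/M,\tau)\le-1,\qquad t\in\mathbb R,\ 0\le\tau\le\ell.$$

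Introduce $JM$ populations. Give population $(i,j)$ the EDM and rate of pulse $j$, the state $x_j(t+iT/M)$ and the payoff $p_j(t+iT/M)$. The stacked curves $X,P$ satisfy (11). For the game provided by Lemma 4, $X$ is a cycle of (3).

*Step 3: stability.* Suppose the members are responsive, and write $\mathbf V=(\lambda_k\mathcal V^k)_k$. Let $L$ and $\kappa$ be its Lipschitz and responsiveness constants on a fixed compact neighborhood of the curve $(X,P)$. In Lemma 4, choose $K$ with $\kappa K\ge L+2$.

For $z$ near $\Gamma$, let $X(t)$ be a nearest point and put $\zeta=z-X(t)$. Then $\zeta\perp\dot X=\mathbf V(X,P)$, and $\mathcal F(z)=P-K\zeta+o(|\zeta|)$ uniformly. For small $\zeta$,
$$\zeta\cdot\mathbf V(z,\mathcal F(z))\le\zeta\cdot\big(\mathbf V(X,P-K\zeta)-\mathbf V(X,P)\big)+(L+1)|\zeta|^2\le-|\zeta|^2.\tag{12}$$
Thus, near $\Gamma$, the upper right derivative of $\operatorname{dist}(x(t),\Gamma)^2$ is at most $-2\operatorname{dist}(x(t),\Gamma)^2$. ∎

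### B. Proofs of Propositions 1 and 2

**Proof of Proposition 1.** Inequality (4) gives $E_1\ge0$ on pulses. Conversely, assume $E_1\ge0$ on pulses.

Write $p=\pi(x)+u$ and $W(y,u)=\mathcal V(y,\pi(y)+u)$. A *transfer* is a trajectory on a compact interval with $u=0$ at both ends. The *cost* of a trajectory is
$$\int\dot x\cdot\dot p=\int\dot x\cdot\tfrac d{dt}\pi(x)+\int W(x,u)\cdot\dot u.\tag{13}$$

*Step 1: any $z,z'\in\mathbb X^\circ$ are joined by transfers of arbitrarily small cost.* Let $U\subset\mathbb X^\circ$ be a compact neighborhood of the segment $[z,z']$. Let $L$ be a Lipschitz constant for $\pi$ on $U$ and for $W$ on $U\times\{|u|\le1\}$. Fix $\varepsilon\in(0,1]$. By (2), compactness and (B), there is $c>0$ such that each $y\in U$ admits $u_y$ with $|u_y|\le\varepsilon$ and $W(y,u_y)=c(z'-z)$.

Put $\bar x(t)=z+ct(z'-z)$, and divide $[0,1/c]$ into $M$ equal intervals. On the interval starting at $t_k$, use $u(t)=\sigma(t)u_{\bar x(t_k)}$. Here $\sigma$ rises linearly from $0$ to $1$, stays there, and falls linearly to $0$. The two ramps occupy a fraction $1/M$ of the interval.

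Then $\int|W(\bar x,u)-\dot{\bar x}|=O(1/M)$. By Gronwall's inequality, the solution starting at $z$ satisfies $x\to\bar x$ uniformly and $\dot x\to\dot{\bar x}$ in $L^1$ as $M\to\infty$.

On each interval, $u$ goes out and back along a segment, so $\int W(x(t_k),u)\cdot\dot u=0$. The second term of (13) is therefore at most $2L\varepsilon\int|\dot x|$ in absolute value. Since $|\dot x|\le L\varepsilon$, the first term is at most $L^2\varepsilon\int|\dot x|$ in absolute value. Also, $\int|\dot x|\to|z'-z|$. For large $M$, Lemma 2 completes the transfer to $z'$ at cost $O(\varepsilon^2)$. The total cost is $O(\varepsilon)$.

*Step 2: the storage function.* By Step 1, every transfer can be closed into a pulse at arbitrarily small cost. Every transfer therefore has nonnegative cost.

Given a trajectory on $[t_0,t_1]$, extend $u$ linearly to zero over $[t_0-h,t_0]$ and $[t_1,t_1+h]$, and extend $x$ by solving $\dot x=W(x,u)$. For small $h$ this is a transfer. As $h\to0$, the two added costs tend to $\mathcal S(x(t_0),p(t_0))$ and $-\mathcal S(x(t_1),p(t_1))$, with $\mathcal S$ given by (7). This proves (4). The function $\mathcal S$ is locally Lipschitz, and it is nonnegative by (2).

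Finally, apply (4) to a linear payoff ramp from $r$ to $r'$ whose duration tends to zero. This gives
$$\mathcal S(z,r')-\mathcal S(z,r)\le\int_0^1\mathcal V(z,r+\sigma(r'-r))\cdot(r'-r)\,d\sigma.$$
Exchanging $r$ and $r'$ gives equality, so $\nabla_r\mathcal S=\mathcal V$. ∎

**Proof of Proposition 2.**

*Step 1: fast pulses.* Fix $z\in\mathbb X^\circ$, and put $W(y,u)=\mathcal V(y,\pi(z)+u)$ and $f=W(z,\cdot)$. Let $u$ be Lipschitz with compact support and $\int f(u)=0$. Put $y(t)=\int_{-\infty}^tf(u)$. We claim that
$$E_s(y,u)=0.\tag{14}$$

We may suppose that $u$ is supported in $[0,\ell]$. Drive the EDM from $z$ with the payoff $\pi(z)+u(t/h)$, and write the state as $z+hy_h(t/h)$. Then $\dot y_h=W(z+hy_h,u)$, so $\dot y_h-\dot y=O(h)$ on $[0,\ell]$. At time $h\ell$, the state is within $O(h^2)$ of $z$.

Given $\varepsilon$, for small $h$ Lemma 2 returns the state to $z$ in a further time $h$. In the rescaled variables we obtain a pair $(y_h,u_h)$, supported in $[0,\ell+1]$, with
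$$\|\dot y_h-\dot y\|_\infty+\|\dot u_h-\dot u\|_1=O(h+\varepsilon).$$
The profile of the resulting pulse is $h^2\gamma_{y_h,u_h}(\cdot/h)$, so $E_s(y_h,u_h)\ge0$. By (5), $E_s(y,u)\ge0$.

Replacing $u(t)$ by $u(-t)$ replaces $y(t)$ by $-y(-t)$, which reverses the sign of the profile. This proves (14).

*Step 2: a reciprocity identity.* For compactly supported Lipschitz maps $v,u$, put
$$I(v,u)=\iint_{t<t'}\frac{v(t)\cdot u(t')-v(t')\cdot u(t)}{(t'-t)^{2s}}\,dt\,dt'.$$
The numerator is $O(t'-t)$, so the integral converges absolutely. If $v=\dot y$ and $\int v=0$, then
$$\gamma_{y,u}'(\tau)=\int\big[v(t)\cdot u(t+\tau)-v(t+\tau)\cdot u(t)\big]\,dt.$$
Integration by parts gives $E_s(y,u)=\int_0^\infty\tau^{-2s}\gamma'_{y,u}(\tau)\,d\tau=I(v,u)$. This includes the case $s=0$.

Consider three compactly supported Lipschitz pairs $(v_k,u_k)$, with integrals $b_k=\int v_k$ and $a_k=\int u_k$. Translate them by $t_1<t_2<t_3$, with large gaps, and add them. The value of $I$ on the sum is
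$$\sum_kI(v_k,u_k)+\sum_{j<k}C_{jk}(t_k-t_j),\qquad C_{jk}(R)=R^{-2s}\big(b_j\cdot a_k-b_k\cdot a_j+o(1)\big)\ \text{ as }R\to\infty.$$

Suppose this value is zero for all such translations. If $s>0$, letting $t_3\to\infty$ shows that $C_{12}$ is constant for large $R$. It tends to zero, so it vanishes. Hence
$$b_1\cdot a_2=b_2\cdot a_1.\tag{15}$$
If $s=0$, the $o(1)$ terms vanish. Then (15) follows by subtraction, provided $I$ is also zero when the first two pairs are exchanged.

*Step 3: the EDM is affine in the payoff.* Take any compactly supported Lipschitz $u_1,u_2$, and use $v_k=f(u_k)$. By (B), the vectors $\int f(\phi(t)v)\,dt$ cover a neighborhood of zero. We can therefore choose $u_3(t)=\phi(t/\ell)v$, with $\ell$ large, so that $b_1+b_2+b_3=0$.

Now (14) applies to every arrangement with disjoint supports, so (15) holds. Let $u_1$ and $u_2$ converge boundedly to $r\mathbf 1_{[0,1]}$ and $r'\mathbf 1_{[0,1]}$. We obtain
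$$f(r)\cdot r'=r\cdot f(r'),\qquad r,r'\in\mathbb{TX}.$$
Thus $f$ is linear and symmetric, and it is positive definite by (2). We conclude that
$$\mathcal V(z,r)=g(z)^{-1}(r-\pi(z)),$$
where $g$ is symmetric, positive definite and locally Lipschitz on $\mathbb X^\circ$.

For every smooth path $x$ in $\mathbb X^\circ$ that equals some $z$ outside a bounded interval, $(x,\pi(x)+g(x)\dot x)$ is now a pulse. Applying this to $x(\lambda t)$ gives
$$E_s(x,\pi(x))+\lambda E_s(x,g(x)\dot x)\ge0$$
for all nonzero $\lambda$, of either sign. Therefore
$$E_s(x,g(x)\dot x)=0,\qquad E_s(x,\pi(x))\ge0.\tag{16}$$
Below, piecewise smooth paths are parametrized smoothly by pausing at corners and endpoints.

*Step 4: the case $0<s<1$ is impossible.* Apply Step 2 and (16) to the pairs $(\dot x_k,g(x_k)\dot x_k)$, where $x_1,x_2,x_3$ are consecutive paths forming a loop. Let $x_1$ be the segment from $z-\varepsilon e$ to $z$, with $e\in\mathbb{TX}$, and let $x_2$ be any path from $z$ to $z'$. Divide (15) by $\varepsilon$ and let $\varepsilon\to0$. Since $e$ is arbitrary,
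$$\int_{x_2}g(x)\,dx=g(z)(z'-z).$$
Extending $x_2$ by a short segment at $z'$ gives $g(z')=g(z)$. So $g$ is constant.

By continuity, $\mathcal V(z,r)=\mathcal V(z,0)+g^{-1}r$ also at boundary points $z$. Then $\mathcal V(z,\cdot)$ maps onto $\mathbb{TX}$. This contradicts the requirement that $\mathcal V_i\ge0$ when $z_i=0$.

*Step 5: the case $s=0$.* By (6) and (16), $\oint(x-z)\cdot g(x)\,dx=0$ for every loop based at $z$. The same holds for all loops, because a path to $z$ traversed in both directions contributes nothing. Subtracting the identities for different $z$ gives $\oint g(x)\,dx=0$.

Hence $g$ is the Jacobian of a $C^1$ map on the convex set $\mathbb X^\circ$. Since $g$ is symmetric, that map is $\nabla\psi$ for some $\psi\in C^2$.

The second part of (16) reads $\int(x-z)\cdot(\pi(x)-\pi(z))\,dt\ge0$. Letting $x$ pause at $z'$ for an arbitrarily long time shows that $\pi$ is monotone. ∎

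### C. Proof of Proposition 3

Place the origin at the Nash equilibrium, and write $-\mathcal F(z)=m+M(z)$ with $M(0)=0$. On the state space,
$$m\cdot z\ge0,\qquad z\cdot M(z)\ge\mu|z|^2,\qquad|M(z)|\le L|z|,$$
where $L$ is a Lipschitz constant of $\mathcal F$. The matrix $B=DM(0)$ satisfies $v\cdot Bv\ge\mu|v|^2$ and $\|B\|\le L$. We use (9) with $\pi=0$.

*Step 1: time averages.* For interior $y$, nonnegativity of $D$ gives
$$\mu\int_0^t|x|^2\le D(y,x(0))+t|y|\max|\mathcal F|.$$
Since $y$ can be arbitrarily small, $t^{-1}\int_0^t|x|^2\to0$. Hence $\liminf|x(t)|=0$ and $\nabla\psi(x(t))/t\to-m$.

Dividing $(x-y)\cdot(\nabla\psi(x)-\nabla\psi(y))\ge0$ by $t$ gives $\limsup m\cdot x(t)\le m\cdot y$. Therefore $m\cdot x(t)\to0$.

*Step 2: an excursion across many scales.* Suppose $\limsup|x(t)|>\rho>0$, where $\rho$ may be taken as small as needed. Fix $\theta\in(0,1)$ and an integer $J$, and put $\rho_j=\rho\theta^{J-j}$.

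There are times $t_0<\dots<t_J$ such that $|x(t_j)|=\rho_j$ and $\rho_j\le|x|\le\rho$ on $[t_j,t_J]$. We take them so late that $m\cdot x\le\mu\rho_0^2/2$ on $[t_0,t_J]$. For $j<J$, define the following integrals over $[t_j,t_J]$:
$$Q_j=\int|x|^2,\qquad A_j=\int|x|,\qquad\xi_j=\int x,\qquad\eta_j=\int M(x).$$

Note that $(t_J-t_j)\,m\cdot x(t_j)\le\mu Q_j/2$. Equation (9) therefore gives
$$0\le D(x(t_j),x(t_J))\le\rho_j|\eta_j|-\mu Q_j/2.$$
Put $K=2/\mu$. Since $\rho_kA_k\le Q_j$ for $k\ge j$, we obtain
$$Q_j\le K\rho_j|\eta_j|,\qquad A_k\le K\theta^{k-j}|\eta_j|\quad(j\le k<J).\tag{17}$$
In particular, $\eta_j\ne0$ and $|\xi_j|\le K|\eta_j|$. Put $u_j=\eta_j/|\eta_j|$.

Let $\omega=\sup_{0<|z|\le\rho}|M(z)-Bz|/|z|$, which tends to zero with $\rho$. By (17), $|\eta_k-B\xi_k|\le\omega K|\eta_k|$. For small $\rho$, this gives $|\xi_k|\ge|\eta_k|/(2L)$ and
$$\xi_k\cdot u_k\ge\Big(\frac{\mu}{4L^2}-\omega K^2\Big)|\eta_k|\ge c|\eta_k|,\qquad c=\frac{\mu}{8L^2}.\tag{18}$$

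*Step 3: separated directions.* Let $j<k<J$ and $t\in[t_k,t_J]$. Monotonicity of $\nabla\psi$ between $x(t_j)$ and $x(t)$ yields
$$(x(t)-x(t_j))\cdot\Big(\eta_j-\int_t^{t_J}M(x)\Big)\le(t-t_j)\,m\cdot x(t_j)\le\rho_j|\eta_j|.$$
The integral has norm at most $LA_k\le LK\theta|\eta_j|$, and $\rho_j\le\theta|x(t)|$. Hence
$$x(t)\cdot u_j\le2(1+LK)\theta|x(t)|.$$
Integrating over $[t_k,t_J]$ and using (17) gives $\xi_k\cdot u_j\le2K(1+LK)\theta|\eta_k|$.

Choose $\theta$ so that this bound is at most $c|\eta_k|/2$. Comparison with (18) gives $|u_k-u_j|\ge c/(2K)$. We have found $J$ unit vectors whose separation is independent of $J$. This is impossible for large $J$, so $x(t)\to0$. ∎

### D. Proof of Corollary 3

Put $u_i=r_i-z\cdot r$, $d_{ij}=[u_j-u_i]_+$, $H_i=\sum_jd_{ij}^2$ and $m_k=\sum_iz_iu_i^k$. The function (7) is
$$\mathcal S=\tfrac12\,r\cdot\mathcal V=\tfrac12\Big(am_2+b\sum_iz_iH_i\Big).$$
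It is $C^1$ and satisfies $\nabla_r\mathcal S=\mathcal V$. It is strongly convex in $r$, locally uniformly for $z\in\mathbb X^\circ$. It vanishes exactly when $z$ is a best response to $r$, and in that case all flows vanish. Thus the EDM is responsive and Nash stationary, and it is clearly homogeneous.

By Proposition 1, the EDM is δ-passive if and only if
$$\Delta:=2\nabla_z\mathcal S\cdot\mathcal V=\sum_i\mathcal V_i\,(au_i^2+bH_i)\le0\quad\text{everywhere}.$$

*The case $b<a$.* At $z=e_1$ and $r=e_2$, we have $\Delta=b(a-b)>0$. The inequality persists at nearby interior states. The EDM is neither δ-passive nor a mirror EDM, so Theorem 1 applies.

*The case $b\ge a$.* Expanding $\Delta$ gives
$$\Delta=a^2m_3+ab\sum_{i,j}z_id_{ij}^2(3u_i+d_{ij})+b^2\sum_{i,j}z_id_{ij}(H_j-H_i).$$
When $u_j>u_i$, we have $H_i-H_j\ge d_{ij}^2$. Since $b\ge a$, it follows that
$$\Delta\le a^2m_3+3ab\sum_jc_j,\qquad c_j=\sum_iz_iu_id_{ij}^2.$$
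Because $\sum_iz_iu_i=0$, we can write $c_j=\sum_iz_iu_i(d_{ij}^2-[u_j]_+^2)$. Every term of this sum is nonpositive.

Let $u_*=\max_ju_j\ge0$, so that $m_3\le u_*m_2$. For a maximizing index $j$, we have $c_j=m_3-2u_*m_2\le-u_*m_2$. Therefore $\Delta\le(a^2-3ab)u_*m_2\le0$, and Theorem 2 applies.

*One population.* Consider the scalar rule
$$\dot y=yp+[p]_+,\qquad y\in(0,\infty).$$
The proofs of Lemma 1, Proposition 1 and Steps 1–3 of Proposition 2 use only that $\mathbb X^\circ$ is open and convex, so they apply to this rule. It is homogeneous and responsive, with $\pi=0$.

The rule is not affine in $p$, so it is not cyclo-passive of any order below one. Under $p\equiv1$, the function (7) equals $(y+1)/2$ and increases, so order one also fails. We obtain an integer $N$ and a strongly contractive $\tilde{\mathcal F}$ on $\mathbb R^N$ for which
$$\dot y_i=y_i\tilde{\mathcal F}_i(y)+[\tilde{\mathcal F}_i(y)]_+,\qquad1\le i\le N,\tag{19}$$
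has a cycle $\Gamma\subset(0,\infty)^N$ satisfying (12).

Take $n=N+1$, and rescale time so that $a=1$ and $b=\varepsilon$. Use the coordinates $y_i=z_i/\varepsilon$, $i\le N$, on the simplex. Define a game by $\mathcal F_i(z)=\tilde{\mathcal F}_i(y)$ for $i\le N$, and $\mathcal F_n=0$. This game is strongly contractive. In these coordinates, the dynamics induced by (10) is (19) plus a term that is $O(\varepsilon)$ uniformly near $\Gamma$.

Choose $\rho>0$ so that the closed $\rho$-neighborhood of $\Gamma$ lies in $(0,\infty)^N$, satisfies (12), and contains no rest point of (19). For small $\varepsilon$, this neighborhood lies in the interior of the simplex and contains no rest point of the perturbed system. By (12), the distance to $\Gamma$ still decreases whenever it lies in $[\rho/2,\rho]$. Solutions starting within $\rho/2$ of $\Gamma$ therefore stay in a compact set without rest points, and so they do not converge. ∎
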